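\documentclass[11pt,a4paper,reqno]{amsproc}
\usepackage{amsfonts,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\def\I{\mathrm{i}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\PP{\mathbb{P}}
\def\LL{\mathcal{L}}
\def\VV{\mathcal{V}}
\def\FF{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\EE{\mathcal{E}}
\def\scal#1#2{\langle #1,#2\rangle}

\title{Algebraic exponential transforms and resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gustafsson and Tkachev expressed the exponential transform of a quadrature domain as a resultant on its Schottky double. We characterize all compactly supported distributions in the plane whose exponential transform is an algebraic function, and we extend the resultant formula to all of them. Such a distribution is a function $\rho$ for which $e^{2\pi\I\rho}$ is piecewise algebraic. Among these functions, algebraicity of the transform is equivalent to a homological condition on a two-dimensional cycle attached to $\rho$. The class contains many densities which are not piecewise constant. As an application we show that, in a natural family of densities with a square root edge, the transform can be algebraic only if the support is a ring bounded by a bicircular quartic.
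\end{abstract}

\maketitle

\section{Introduction}

The \emph{exponential transform} of a compactly supported density $\rho$ in the complex plane is
\begin{equation}\label{def}
E_\rho(z,w)=\exp\Bigl[\frac{1}{2\pi\I}\int_{\C}\rho(\zeta)\,
\frac{d\zeta}{\zeta-z}\wedge\frac{d\bar\zeta}{\bar\zeta-w}\Bigr],
\qquad |z|,|w|\gg1 .
\end{equation}
We write $w$ where it is customary to write $\bar w$, so that $E_\rho$ is a holomorphic germ at the point $(\infty,\infty)$. For $0\le\rho\le1$ it is the determinant attached by Carey and Pincus \cite{CP} to a hyponormal operator with principal function $\rho$. When $\rho$ is the characteristic function of a set $\Omega$ we write $E_\Omega$.

A bounded domain $\Omega$ is a \emph{quadrature domain} if the function $\bar\zeta$ on $\partial\Omega$ extends meromorphically to $\Omega$ \cite{AS}. M.~Putinar \cite{Pu} recognized these domains as the ones for which $E_\Omega$ is rational with a denominator of the form $P(z)\overline{P(\bar w)}$. B.~Gustafsson and V.~Tkachev \cite[Theorem~7]{GT} then identified this rational function. The functions $\zeta$ and $\bar\zeta$ on $\partial\Omega$ extend to meromorphic functions $f$ and $f^*$ on the Schottky double of $\Omega$, and
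\begin{equation}\label{GT}
E_\Omega(z,w)=\EE_{f,f^*}(z,w):=\mathcal R(f-z,f^*-w).
\end{equation}
Here the resultant $\mathcal R(F,G)$ is the multiplicative value of $G$ on the divisor of $F$, and $\EE_{f,f^*}$ is called the elimination function.

The same authors later extended \eqref{GT} to multi-sheeted algebraic domains \cite{GTm}, whose densities are integer valued, and showed that the transforms of certain lemniscate domains are not rational \cite{GTl}. The transform of an ellipse is algebraic but not rational \cite{GP}, \cite{GTl}. For the Cauchy transform, which is a single Taylor coefficient of $E_\Omega$ in $1/w$, C.~H\"agg and B.~Shapiro \cite{HS} recently proved that a smooth algebraic oval with two-transitive monodromy has an algebraic transform exactly when it separates the normalization of its curve. Their work builds on that of F.~Pakovich, N.~Roytvarf and Y.~Yomdin \cite{PRY}.

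A formula of the type \eqref{GT} can only hold if the transform is algebraic. The purpose of this paper is to find all densities for which it is algebraic, and to prove such a formula for each of them. We assume nothing about the density, which may be an arbitrary complex distribution with compact support.

The first result (Theorem~\ref{th:inv}) says that an algebraic transform forces the distribution to be a function, and recovers this function from the branches $E_j$ of the transform. Outside a real algebraic curve $D$ we have locally
\begin{equation}\label{inv}
\rho(\zeta)=n_0+\frac1{2\pi\I}\sum_j n_j\log E_j(\zeta,\bar\zeta),\qquad n_j\in\Z .
\end{equation}
On the real line the analogous statement is the Stieltjes inversion formula. In the plane the germ at infinity does not reach the interior of the support, and a different argument is needed.

A density which is piecewise of the form $\frac1{2\pi\I}\log u$, with $u$ algebraic, defines a two-dimensional cycle $[\rho]$ in $\C^2$ modulo the complex curve $D$. The coefficients of the cycle are logarithms. Our main result (Theorem~\ref{th:main}) states that $E_\rho$ is algebraic if and only if a multiple of $[\rho]$ is homologous to a sum of standard cycles at infinity, namely one torus and small loops around the points at infinity $p$ of $D$. In that case
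\begin{equation}\label{intro}
E_\rho(z,w)^N=\frac{h_0(z,w)\,h_0(\infty,\infty)}{h_0(z,\infty)\,h_0(\infty,w)}\;\prod_p\EE_p(z,w)^{k_p}.
\end{equation}
The factors $\EE_p$ are localized elimination functions of the curve. The function $h_0$ comes from the branches of $e^{2\pi\I\rho}$, and the integers $N$, $k_p$ come from the homology relation. For a quadrature domain $h_0=1$, and \eqref{intro} becomes \eqref{GT}. The first factor in \eqref{intro} has no counterpart in \cite{GT} or \cite{GTm}. It accounts for the densities which are not piecewise constant.

Section~\ref{sec:cyc} contains the definitions, and in Section~\ref{sec:inf} we compute the transforms of the cycles at infinity. The central step is taken in Section~\ref{sec:mom}, where we show that a cycle having the moments of a distribution on the real plane can be moved into that plane. In one variable, integration over trees has been used in a similar way for the polynomial moment problem \cite{PRY}, \cite{PM}. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:ex} gives examples and an application (Theorem~\ref{th:ring}).

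\section{Logarithmic densities and their cycles}\label{sec:cyc}

\subsection{Preliminary remarks}
We embed the plane in $\C^2$ as $\Pi=\{(\zeta,\eta):\eta=\bar\zeta\}$, with its usual orientation. For a compactly supported distribution $\mu$ on $\Pi$ we set
\[
E_\mu(z,w)=\exp\Bigl[-\frac1\pi\Bigl\langle\mu,\frac1{(\zeta-z)(\eta-w)}\Bigr\rangle\Bigr].
\]
This agrees with \eqref{def} when $\mu$ is a function. Knowing the germ $E_\mu$ is the same as knowing the values of $\mu$ on all polynomials.

Let $D=\{Q=0\}$ be an algebraic curve in $\C^2$, where $Q$ has degree $d$ and no multiple factors, and put $U=\C^2\setminus D$. We shall also use linear coordinates $x,y$ given by
\[
\zeta=e^{\I\theta}(x+\I y),\qquad \eta=e^{-\I\theta}(x-\I y).
\]
Then $\Pi=\R^2$ and $d\zeta\wedge d\eta=-2\I\,dx\wedge dy$. We choose the real number $\theta$ and a constant factor in $Q$ so that $Q$ is monic of degree $d$ in $y$.

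We use the standard properties of semi-algebraic sets \cite{BCR}: triangulation, stratification into smooth cells, and the uniform bound on the number of components in a semi-algebraic family. We also use Stokes' formula on compact semi-algebraic chains.

\subsection{Main definitions}
For a nonvanishing holomorphic germ $u$ we write $\ell_u=\frac1{2\pi\I}\log u$. Take finitely many algebraic functions $u$ which are unramified, finite and nonzero over $U$. The constant $1$ and all analytic continuations of the germs $\ell_u$ span over $\Q$ a local system $\LL$ of holomorphic functions on $U$. It has finite rank. We call $\LL$ a \emph{logarithmic system}. The quotient
\[
\VV=\LL/\Q
\]
has finite monodromy, since a loop which fixes $u$ changes $\ell_u$ by an integer.

Let $\FF$ be any local system on $U$. By a \emph{chain} with coefficients in $\FF$ we mean a finite sum $\sum\sigma\otimes\ell_\sigma$. Here the $\sigma$ are oriented open simplices, not contained in $D$, of a semi-algebraic triangulation compatible with $D$, and $\ell_\sigma$ is a section of $\FF$ over $\sigma$. Such a section extends to $\bar\sigma\setminus D$. The boundary operator discards the faces lying in $D$, and chains are identified with their subdivisions. We denote the second homology group of this complex by $\HH(D,\FF)$.

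For constant coefficients the ordinary boundary map identifies $\HH(D,\Q)=H_2(\C^2,D;\Q)$ with $H_1(D;\Q)$. Hence there is an exact sequence
\begin{equation}\label{exact}
H_1(D;\Q)\longrightarrow\HH(D,\LL)\longrightarrow\HH(D,\VV),
\end{equation}
and we use the same letter for a $1$-cycle on $D$ and for its image in $\HH(D,\LL)$.

Nothing is lost by enlarging the curve:
\begin{equation}\label{inj}
\HH(D,\FF)\to\HH(D',\FF)\quad\text{is injective when }D\subset D'.
\end{equation}
Indeed, an element of the kernel comes from a compact $2$-cycle in $D'$ modulo $D$. On each irreducible component of $D'$ not contained in $D$, with finitely many points removed, the coefficients of this cycle form a section of $\FF$. The section vanishes near infinity, and therefore everywhere.

\begin{definition}
A compactly supported function $\rho$ is a \emph{logarithmic density} if, for some curve $D$, its restriction to $\Pi\setminus D$ is a section of a logarithmic system $\LL$. If moreover $D$ contains the axes $\zeta\eta=0$ and $\LL$ contains $\ell_\zeta$ and $\ell_\eta$, then we call $(D,\LL)$ a \emph{carrier} of $\rho$.
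\end{definition}

Equivalently, $\rho$ is real analytic off a real algebraic curve, and $e^{2\pi\I\rho}$ is an algebraic function of $x,y$ on each component of the complement. A carrier is obtained from the singular curves and the branches of these algebraic functions.

Triangulating the support of $\rho$ and giving each triangle the coefficient $\rho$, we obtain a cycle. Its class is denoted by $[\rho]\in\HH(D,\LL)$. Conversely, every $2$-cycle lying in $\Pi$ arises in this way, because its coefficients match across the edges which are not in $D$.

\subsection{The exponential transform of a cycle}
For a $2$-chain $c=\sum\sigma\otimes\ell_\sigma$ with coefficients in $\LL$ and a holomorphic $2$-form $\omega$, we put $\int_c\omega=\sum\int_\sigma\ell_\sigma\,\omega$.

\begin{lemma}\label{stokes}
The integrals $\int_\sigma|\ell_\sigma|\,|dx\wedge dy|$ are finite. If $c$ is a boundary, then $\int_c\phi\,dx\wedge dy=0$ for all polynomials $\phi$.
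\end{lemma}

\begin{proof}
Let $\ell$ be a section of $\LL$ over a simplex, and let $u=e^{2\pi\I\ell}$. Both $u$ and $1/u$ are integral over $\C[x,y,1/Q]$, so $|u|^{\pm1}\le C|Q|^{-k}$ on the simplex. The function $u$ is semi-algebraic. Hence the four sets on which $\pm\re u>0$ or $\pm\operatorname{Im}u>0$ have finitely many components, and on each component $\re\ell$ varies by at most $1/2$. It follows that
\begin{equation}\label{logb}
|\ell|\le C\bigl(1+\bigl|\log|Q|\bigr|\bigr).
\end{equation}

Next let $Z_\varepsilon\subset\{|Q|\le\varepsilon\}$, $0<\varepsilon<1$, be a semi-algebraic family of sets of dimension at most two, contained in a fixed compact set. We claim that
\begin{equation}\label{area}
\int_{Z_\varepsilon}|dx\wedge dy|\le C\varepsilon^{1/d}.
\end{equation}
Write $Q=\prod_j(y-y_j(x))$, with the roots numbered semi-algebraically. It suffices to treat the part of $Z_\varepsilon$ on which $y'=y-y_j(x)$ satisfies $|y'|\le\varepsilon^{1/d}$. Stratify this part into smooth cells on which $y_j$ is smooth, so that on each cell either $x$ is constant or $x$ avoids the zeros of the discriminant. In the second case $y_j$ agrees locally on the cell with a holomorphic function of $x$. So in both cases $dx\wedge dy=dx\wedge dy'$.

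The modulus of this form is at most the sum of the four densities $|dx_k\wedge dy'_l|$ formed from the real and imaginary parts of $x$ and $y'$. Each map $(x_k,y_l')$ takes values in a rectangle of area $O(\varepsilon^{1/d})$, and the number of isolated points in its fibres is bounded uniformly in $\varepsilon$. The area formula now gives \eqref{area}.

The first assertion follows from \eqref{logb} and \eqref{area} for $Z_\varepsilon=\sigma\cap\{|Q|\le\varepsilon\}$, by summing over dyadic $\varepsilon$. For the second, let $\beta\otimes\ell$ be a $3$-simplex with a coefficient. Apply Stokes' formula to the closed form $\ell\phi\,dx\wedge dy$ on $\bar\beta\cap\{|Q|\ge\varepsilon\}$. The slice $|Q|=\varepsilon$ contributes $O(\varepsilon^{1/d}|\log\varepsilon|)$, which tends to zero.
\end{proof}

Thus every class $c\in\HH(D,\LL)$ has an exponential transform
\[
E_c(z,w)=\exp\Bigl[\frac1{2\pi\I}\int_c\frac{d\zeta\wedge d\eta}{(\zeta-z)(\eta-w)}\Bigr],\qquad|z|,|w|\gg1 .
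\]
We have $E_{c+c'}=E_cE_{c'}$ and $E_{[\rho]}=E_\rho$. For $\gamma\in H_1(D;\Q)$, Stokes' formula gives
\begin{equation}\label{line}
\begin{split}
\log E_\gamma(z,w)&=\frac1{2\pi\I}\int_\gamma\log\Bigl(1-\frac\zeta z\Bigr)\frac{d\eta}{\eta-w}\\
&=-\frac1{2\pi\I}\int_\gamma\log\Bigl(1-\frac\eta w\Bigr)\frac{d\zeta}{\zeta-z}.
\end{split}
\end{equation}

\section{Cycles at infinity}\label{sec:inf}

\subsection{Local elimination functions}
The local symbol of two meromorphic functions at a point $a$ of a Riemann surface is
\[
\tau_a(F,G)=(-1)^{\ord_aF\,\ord_aG}\,\frac{F^{\ord_aG}}{G^{\ord_aF}}(a).
\]
The following formula is well known (cf.~\cite{De}).

\begin{lemma}\label{disk}
Let $F$ and $G$ be meromorphic near a closed disk $B$. Suppose that they have no zeros or poles on $\partial B$, and that both have winding number zero along $\partial B$. Then
\[
\exp\Bigl[\frac1{2\pi\I}\int_{\partial B}\log F\,\frac{dG}G\Bigr]=\prod_{a\in B}\tau_a(F,G).
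\]
\end{lemma}

\begin{proof}
Both sides are multiplicative in each function, and both are inverted when $F$ and $G$ are interchanged. Each function is the product of a holomorphic function without zeros in $B$ and a rational function which has its divisor in $B$ and equals $1$ at infinity. If one of $F,G$ is of the first kind, the formula is the residue theorem. If both are of the second kind, the integral vanishes, as one sees by moving the contour to infinity. The product is then $1$ by Weil's reciprocity law on the sphere.
\end{proof}

Let $M$ be the compact, possibly disconnected, Riemann surface which normalizes $D$. Let $f$ and $g$ be the meromorphic functions on $M$ given by $\zeta$ and $\eta$. The poles of $f$ and $g$ are the \emph{points at infinity} of $D$. For each such point $p$, choose a small disk $B_p\subset M$ around it, and let $\lambda_p\in H_1(D;\Q)$ be the class of $\partial B_p$.

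\begin{definition}
The \emph{local elimination function} at $p$ is
\[
\EE_p(z,w)=\prod_{a\in B_p}\tau_a(f-z,g-w),\qquad|z|,|w|\gg1 .
\]
\end{definition}

Only $p$ and the solutions of $f=z$ or $g=w$ contribute to the product, so $\EE_p$ is algebraic. By \eqref{line} and Lemma~\ref{disk},
\begin{equation}\label{Ep}
E_{\lambda_p}=\EE_p .
\end{equation}

\subsection{Cycles on the curve}
These loops are the only $1$-cycles on $D$ with an algebraic transform. The proof uses the monodromy method of \cite{PRY} and the interpretation of this monodromy by intersection numbers found in \cite{HS}. The presence of the second variable $w$ makes the transitivity hypothesis of \cite{HS} unnecessary.

\begin{lemma}\label{curve}
For a rational $1$-cycle $\gamma$ on $D$ the following are equivalent:
\begin{itemize}
\item[(i)] $E_\gamma$ is algebraic;
\item[(ii)] the lift of $\gamma$ to $M$ is the boundary of a rational $2$-chain;
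\item[(iii)] $\gamma=\sum n_p\lambda_p$ in $H_1(D;\Q)$ for some $n_p\in\Q$.
\end{itemize}
\end{lemma}

\begin{proof}
If (ii) holds, we remove the disks $B_p$ from the $2$-chain and obtain (iii), with $n_p$ the multiplicity of the chain at $p$. By \eqref{Ep}, (iii) implies (i).

Assume (i). By \eqref{line}, the function
\[
G(z,w)=\partial_w\log E_\gamma=\frac1{2\pi\I}\int_\gamma\frac{d\zeta}{(\eta-w)(\zeta-z)}
\]
is algebraic. Choose a finite set $A\subset\C$, containing the projections of the vertices of $\gamma$, such that $D^\circ=D\cap\{\zeta\notin A\}$ is an unramified covering of $\C\setminus A$. Denote its sheets by $\eta=S_j(\zeta)$.

Let $\alpha$ be a generic loop in $\C\setminus A$, based at a distant point, all of whose lifts $\alpha_j$ are closed. Let $|w|$ be larger than $|\eta|$ on $\gamma$ and on these lifts. By the Plemelj formula, continuation of $G$ in $z$ along $\alpha$ adds
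\[
\pm\sum_j\frac{\alpha_j\cdot\gamma}{S_j(z)-w},
\]
where the dot denotes the intersection number. Continuation along $\alpha^k$ adds $k$ times this sum. As $G$ has finitely many branches, the sum vanishes for all large $w$. The values $S_j(z)$ are distinct, so all the numbers $\alpha_j\cdot\gamma$ are zero.

Every closed curve in $D^\circ$ has a multiple which is freely homotopic to one of these lifts. Hence $\gamma$ has intersection number zero with all closed curves in $D^\circ$. There is therefore a locally constant rational function on $D^\circ\setminus\gamma$ whose jumps are the coefficients of $\gamma$. This function is a $2$-chain bounding $\gamma$ on the components of $M$ on which $f$ is not constant. What remains of $\gamma$ is a cycle on a disjoint union of lines $\zeta=\mathrm{const}$, and it bounds as well.
\end{proof}

\subsection{The torus at infinity}
For large $r_0$ and $k$, all sheets of $D$ satisfy $|S_j(\zeta)|<|\zeta|^k$ when $|\zeta|\ge r_0$, and the region $|\zeta|\ge r_0$, $|\eta|\ge|\zeta|^k$ does not meet $D$. We let
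\[
T=\{|\zeta|=r_1\}\times\{|\eta|=r_2\}
\]
be a torus in this region, with $r_2>r_1$ and the product orientation. All these tori are isotopic in the region, so we may take $r_1$ and $r_2/r_1^k$ as large as we like.

Let $\mathcal M(\LL)$ be the group of meromorphic germs $h$ at $(\infty,\infty)\in\PP^1\times\PP^1$ for which $\ell_h$ is a single-valued section of $\LL$ over $T$. Such a germ is algebraic, and it defines a class $[T\otimes\ell_h]\in\HH(D,\LL)$. Its divisor lies in the closure of $D$ and the two lines at infinity.

For each point $p$ with $f(p)=g(p)=\infty$, let $m_p$ be the order of $h$ along the branch of $D$ through $p$. Put $W_p=\prod_j(1-S_j(\zeta)/\eta)$, the product being taken over the sheets of this branch. For the other points at infinity we put $m_p=0$. The Weierstrass preparation theorem gives
\begin{equation}\label{prep}
h=h_0\prod_{m_p\ne0}W_p^{m_p},
\end{equation}
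where $h_0$ is algebraic, and holomorphic and nonzero at $(\infty,\infty)$. No powers of $\zeta$ or $\eta$ occur, because $h$, $h_0$ and $W_p$ all have single-valued logarithms on $T$.

\begin{lemma}\label{torus}
For $h\in\mathcal M(\LL)$,
\[
E_{[T\otimes\ell_h]}(z,w)=\frac{h_0(z,w)\,h_0(\infty,\infty)}{h_0(z,\infty)\,h_0(\infty,w)}\prod_p\EE_p(z,w)^{-m_p}.
\]
In particular, this transform is algebraic.
\end{lemma}

\begin{proof}
The logarithm of the left-hand side is
\[
\frac1{(2\pi\I)^2}\int_T\frac{\log h\;d\zeta\wedge d\eta}{(\zeta-z)(\eta-w)}.
\]
The contribution of $h_0$ is given by Cauchy's formula for the exterior of a disk, applied in each variable. For $W_p$, integration in $\eta$ leaves
\[
-\frac1{2\pi\I}\int_{|\zeta|=r_1}\sum_j\log\Bigl(1-\frac{S_j(\zeta)}w\Bigr)\frac{d\zeta}{\zeta-z}.
\]
The lift of the circle $|\zeta|=r_1$ to the branch through $p$ is $-\lambda_p$. By \eqref{line} and \eqref{Ep}, the last expression equals $-\log\EE_p$.
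\end{proof}

\section{The moment problem for cycles}\label{sec:mom}

In this section we also allow logarithmic systems defined by taking the span over $\Z$ instead of $\Q$. Their stalks are free abelian groups of finite rank, and Lemmas~\ref{stokes} and~\ref{torus} apply to them without change.

\subsection{Reduction to a comb}
For a finite set $A$ in the disk of radius $r$ about the origin, we define the \emph{comb}
\[
\Gamma_r(A)=[-r,r]\cup\bigcup_{a\in A}[\re a,a].
\]
It is a tree, so its complement in $\C$ is connected. Let $\Sigma$ be the set of zeros of the discriminant of $Q$ with respect to $y$, and let $A_x=\{y:Q(x,y)=0\}$. Choose first $r$ and then $r'$ large, and put
\[
\Gamma=\Gamma_r(\Sigma),\qquad\Gamma_x=\Gamma_{r'}(A_x),\qquad K=\{(x,y):x\in\Gamma,\ y\in\Gamma_x\}.
\]
The comb $\Gamma_x$ depends continuously on $x$. The set $K$ is compact, semi-algebraic and two-dimensional, and it contains the real rectangle $[-r,r]\times[-r',r']$.

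The next lemma is a concrete instance of the basic lemma of Beilinson and Nori (see \cite{No}). What matters to us is the particular shape of $K$.

\begin{lemma}\label{comb}
Each class in $\HH(D,\LL)$ is represented by exactly one cycle lying in $K$. In particular, $\HH(D,\LL)$ has finite rank.
\end{lemma}

\begin{proof}
Let $\Delta=\Delta_1\times\Delta_2$ be a product of closed disks which contains $K$ in its interior, and such that $A_x$ lies in the interior of $\Delta_2$ for all $x\in\Delta_1$. Such sets exhaust $\C^2$. Since $\dim K=2$, it is enough to show that the complex of chains in $\Delta$ modulo $K\cup D$ is acyclic. For a fixed triangulation this is a finite complex of free modules. Its dual computes the compactly supported cohomology $H^*_c(Z;\LL^\vee)$ of $Z=\Delta\setminus(K\cup D)$.

The groups $H_c^*$ vanish, for every local system, on any space of the form $Z'\times[0,1)$. Split $Z$ into the closed part $Z_1$ lying over $\Gamma$ and the open part $Z_2$ lying over $\Delta_1\setminus\Gamma$. The fibres of $x:Z_1\to\Gamma$ are the sets $\Delta_2\setminus\Gamma_x\cong S^1\times[0,1)$. Hence $H_c^*(Z_1;\LL^\vee)=0$, by base change for direct images with proper supports \cite{Iv}.

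Since $\Sigma\subset\Gamma$, the set $Z_2$ is a locally trivial bundle over $\Delta_1\setminus\Gamma\cong S^1\times[0,1)$. It is therefore of the form $Z'\times[0,1)$, and $H_c^*(Z_2;\LL^\vee)=0$. The long exact sequence of the pair gives $H_c^*(Z;\LL^\vee)=0$.
\end{proof}

\subsection{Cycles with real moments}
We need an elementary fact in one variable.

\begin{lemma}\label{one}
If a finite complex measure on a comb and a compactly supported distribution on $\R$ agree on all holomorphic polynomials, then they are equal.
\end{lemma}

\begin{proof}
Lengthen the real segment of the comb so that it contains the support of the distribution. The two Cauchy transforms agree near infinity, hence on the complement of the comb, hence almost everywhere. Applying $\bar\partial$, we see that the measure vanishes off $\R$. On a real segment the polynomials are dense in the smooth functions.
\end{proof}

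\begin{proposition}\label{real}
Let $c\in\HH(D,\LL)$, and let $\mu$ be a compactly supported distribution on $\Pi$ with $E_\mu=E_c$. Then $\mu$ is a function $\rho$ which is a section of $\LL$ on $\Pi\setminus D$, and $c=[\rho]$. In particular, a class $c$ is determined by $E_c$.
\end{proposition}

\begin{proof}
The hypothesis says that $\int_c\phi\,dx\wedge dy=\scal\mu\phi$ for all polynomials $\phi$. Choose $K$ so that the support of $\mu$ lies inside its real rectangle, and represent $c$ by a cycle $\sum\sigma\otimes\ell_\sigma$ in $K$. We may assume that the triangulation is compatible with $\Pi$ and with the set $\{x\in\R\}$.

By Lemma~\ref{stokes}, the forms $\ell_\sigma\,dx\wedge dy$ define a finite measure on $K$. It disintegrates as $\int_\Gamma\nu_x\,dx$, where $\nu_x$ is the measure on $\Gamma_x$ given by $\pm\ell_\sigma(x,y)\,dy$ on the fibre of $\sigma$. We shall show that $\ell_\sigma=0$ whenever $\sigma\not\subset\Pi$. Since $\ell_\sigma$ is holomorphic and $\sigma$ is generically totally real, it is enough to show that $\ell_\sigma$ vanishes on an open piece of $\sigma$.

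For each $n$, the measure $(\int y^n\,d\nu_x)\,dx$ on $\Gamma$ has the same moments as the distribution $\psi\mapsto\scal\mu{\psi(x)y^n}$ on $\R$. By Lemma~\ref{one} they are equal. So for almost every nonreal $x\in\Gamma$ all moments of $\nu_x$ vanish, and $\nu_x=0$ by Lemma~\ref{one} again. This settles the simplices lying over nonreal $x$. It also shows that the function $G(x,b)=\int(y-b)^{-1}d\nu_x(y)$ satisfies
\begin{equation}\label{psi}
\int_\R\psi(x)\,G(x,b)\,dx=\Bigl\langle\mu,\frac{\psi(x)}{y-b}\Bigr\rangle
\qquad(\psi\in C_c^\infty(-r,r),\ |b|\gg1).
\end{equation}
The right-hand side is holomorphic for $b\notin[-r',r']$.

Now let $\sigma\not\subset\Pi$ lie over the real axis. Near a generic point $(x_0,b_0)$ of $\sigma$, the set $K$ is a wall $\re y=a(x)$, where $a$ is continuous and $b_0\notin\R$. Take a small interval $J$ around $x_0$ and a small disk $B\subset\C\setminus\R$ around $b_0$. By deforming the path of integration, we extend the restrictions of $G$ to the two sides of the wall to functions $G_\pm$ on $J\times B$. They are holomorphic in $b$, they are integrable in $x$ uniformly in $b$, and
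\[
G_+-G_-=\pm2\pi\I\,\ell_\sigma .
\]

Choose closed disks $B_\pm\subset B$ on the two sides of $\Gamma_{x_0}$. They can be joined to infinity in the complement of $\Gamma_{x_0}$. After shrinking $J$, they therefore lie in the unbounded component of the complement of $\bigcup_{x\in\bar J}\Gamma_x$. For $\psi\in C_c^\infty(J)$, the identity \eqref{psi} holds throughout this component. Hence $\int\psi\,G_\pm\,dx$ equals the right-hand side of \eqref{psi} on $B_\pm$, and then on all of $B$. Subtracting, we find that $\ell_\sigma=0$ on $J\times B$.

Thus the cycle lies in $\Pi$, and $c=[\rho]$ for some logarithmic density $\rho$. The distributions $\rho$ and $\mu$ have compact support in $\R^2$ and agree on polynomials, so they are equal. The last assertion is the case $\mu=0$, applied to a difference of two classes.
\end{proof}

\subsection{The inversion formula}

\begin{theorem}\label{th:inv}
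Let $\mu$ be a compactly supported distribution such that $E=E_\mu$ is algebraic. Let $D$ be a curve outside which the branches $E_j$ of $E$ are unramified, finite and nonzero. Then $\mu$ is a logarithmic density $\rho$. It is real analytic on $\Pi\setminus D$, and near each point of this set it has the form \eqref{inv} with integers $n_j$.
\end{theorem}

\begin{proof}
Let $\LL$ be spanned over $\Z$ by $1$ and the continuations of $\ell_E$. The germ $E$ is holomorphic at $(\infty,\infty)$ and equals $1$ on the two lines at infinity. So $E\in\mathcal M(\LL)$, and $E_{[T\otimes\ell_E]}=E$ by Lemma~\ref{torus}. Now apply Proposition~\ref{real} to $c=[T\otimes\ell_E]$.
\end{proof}

\section{The exponential transform as a product of resultants}\label{sec:main}

The condition in the following theorem refers only to the branches of the density and to its singular curve. No knowledge of the transform is needed to state it.

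\begin{theorem}\label{th:main}
For a compactly supported distribution $\mu$ in the plane the following are equivalent:
\begin{itemize}
\item[(a)] $E_\mu$ is an algebraic function;
\item[(b)] $\mu$ is a logarithmic density $\rho$, and for some carrier $(D,\LL)$ of $\rho$ there are integers $N\ge1$ and $n_p$, and a germ $h\in\mathcal M(\LL)$, such that
\begin{equation}\label{crit}
N[\rho]=[T\otimes\ell_h]+\sum_pn_p\lambda_p\qquad\text{in }\HH(D,\LL);
\end{equation}
\item[(c)] $\mu$ is a logarithmic density $\rho$, and a relation \eqref{crit} holds for every carrier of $\rho$.
\end{itemize}
Whenever \eqref{crit} holds we have, with $h_0$ and $m_p$ as in \eqref{prep},
\begin{equation}\label{formula}
E_\mu(z,w)^N=\frac{h_0(z,w)\,h_0(\infty,\infty)}{h_0(z,\infty)\,h_0(\infty,w)}\prod_p\EE_p(z,w)^{n_p-m_p}.
\end{equation}
\end{theorem}

\begin{proof}
Formula \eqref{formula} follows from \eqref{crit} by Lemma~\ref{stokes}, Lemma~\ref{torus} and \eqref{Ep}. So (b) implies (a), and clearly (c) implies (b).

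Assume (a) and write $E=E_\mu$. By Theorem~\ref{th:inv}, $\mu$ is a logarithmic density $\rho$. Let $(D,\LL)$ be any carrier of $\rho$. Enlarge it to a carrier $(D',\LL')$ which contains $\ell_E$, and put $\VV'=\LL'/\Q$. The classes $[\rho]$ and $[T\otimes\ell_E]$ have the same transform, so by Proposition~\ref{real}
\begin{equation}\label{big}
[\rho]=[T\otimes\ell_E]\qquad\text{in }\HH(D',\LL').
\end{equation}
We have to descend from here to $(D,\LL)$.

The system $\VV'$ has finite monodromy. Averaging over the monodromy group gives a morphism of local systems $\VV'\to\VV$ on $\C^2\setminus D'$ which is the identity on $\VV$. Let $v$ be the image of $\ell_E$ under this morphism. For large $r$, the function $\ell_E$ is single valued on
\[
X=\{|\zeta|>r,\ |\eta|>r\}\setminus D',
\]
and therefore so is $v$. We take $T\subset X$. By \eqref{big},
\begin{equation}\label{small}
[\rho]=[T\otimes v]\qquad\text{in }\HH(D',\VV).
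\end{equation}

Let $\ell$ be a germ in $\LL$ representing $v$. Continuation along loops in $X$ changes $\ell$ by rational constants. These constants have a common denominator $N$, since $e^{2\pi\I\ell}$ has finitely many branches. Thus $h=e^{2\pi\I N\ell}$ is single valued on $X$. It is also algebraic, so it becomes locally bounded after multiplication by a suitable polynomial in $1/\zeta$ and $1/\eta$. By Riemann's extension theorem, $h$ is meromorphic at $(\infty,\infty)$.

Dividing $h$ by a monomial $\zeta^a\eta^b$, we make its logarithm single valued on $T$. Then $h\in\mathcal M(\LL)$. This division changes $Nv$ by a global section of $\VV$. It does not change the class $[T\otimes Nv]$, because $T$ is a boundary in $\C^2$.

Consider now the class
\[
c=N[\rho]-[T\otimes\ell_h]\in\HH(D,\LL).
\]
By \eqref{small} its image in $\HH(D',\VV)$ is zero, and by \eqref{inj} so is its image in $\HH(D,\VV)$. By \eqref{exact}, $c$ comes from a class $\gamma\in H_1(D;\Q)$. The transform $E_\gamma=E^N/E_{[T\otimes\ell_h]}$ is algebraic by Lemma~\ref{torus}. Hence Lemma~\ref{curve} gives $\gamma=\sum n_p\lambda_p$ with rational $n_p$. Clearing denominators, we obtain \eqref{crit}. This proves (c).
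\end{proof}

\begin{remark}
Let $\Omega$ be a quadrature domain. Its Schottky double is the normalization of its boundary curve \cite{Gu}, and $g=f^*$ on it. On the half $\Omega$ of the double, $f$ has no poles, and the points at infinity are the poles of $g$. So \eqref{crit} holds with $N=1$, $h=1$, and $\partial\Omega=\sum_{p\in\Omega}\lambda_p$. For large $w$ the whole divisor of $g-w$ on the double lies in the disks $B_p$ with $p\in\Omega$. Thus \eqref{formula} reads
\[
E_\Omega(z,w)=\prod_a(f(a)-z)^{\ord_a(g-w)}=\mathcal R(f^*-w,f-z),
\]
which is \eqref{GT} by the symmetry of the resultant.

In general, the first factor in \eqref{formula} is the multiplicative value of $h_0$ on the product of the divisors of $\zeta-z$ and $\eta-w$. In the terminology of \cite[Section~3]{GT} it is an iterated resultant.
\end{remark}

\begin{remark}
The densities with a given carrier form a finite-dimensional vector space over $\Q$, and \eqref{crit} imposes finitely many linear conditions on this space. We do not claim a parametrization of all carriers for which these conditions have nonzero solutions. Theorem~\ref{th:ring} below shows how restrictive they can be.
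\end{remark}

For characteristic functions the torus is not needed, and no regularity has to be assumed.

\begin{corollary}
A bounded measurable set has an algebraic exponential transform if and only if it agrees almost everywhere with an open semi-algebraic set whose oriented boundary bounds a $2$-chain on the compact normalization of its algebraic curve.
\end{corollary}

\begin{proof}
If the transform is algebraic, then by Theorem~\ref{th:inv} the characteristic function is almost everywhere constant on each component of $\Pi\setminus D$. For a semi-algebraic set, apply Lemma~\ref{curve} to the boundary.
\end{proof}

\section{Densities which are not piecewise constant}\label{sec:ex}

\subsection{Moving disks}
Let $a,b>0$, and let $\omega$ be the harmonic measure on the unit circle $\T$ with respect to a point $s_0$ of the open unit disk. The density
\[
\rho(\zeta)=\omega\bigl(\{s\in\T:|\zeta-as|<b\}\bigr)
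\]
takes values in $[0,1]$. It is an average of characteristic functions of disks, so
\[
\log E_\rho(z,w)=\int_\T\log\Bigl(1-\frac{b^2}{(z-as)(w-a/s)}\Bigr)d\omega(s).
\]
Let $c=c(z,w)$ be the root of $c^2-(zw+a^2-b^2)c+a^2zw=0$ which is asymptotic to $zw$. Then
\[
(z-as)\Bigl(w-\frac as\Bigr)-b^2=c\Bigl(1-\frac{aws}c\Bigr)\Bigl(1-\frac{az}{cs}\Bigr),
\]
and the Poisson formula gives
\begin{equation}\label{moving}
E_\rho(z,w)=\frac{(c-as_0w)(c-a\bar s_0z)}{c\,(z-as_0)(w-a\bar s_0)}.
\end{equation}

For $s_0=0$ and $a>b$, the density is supported by the ring $a-b\le|\zeta|\le a+b$, where
\begin{equation}\label{ringex}
\rho=\frac1\pi\arctan\frac{\sqrt P}A,\qquad A=\zeta\eta+a^2-b^2,\quad P=4a^2\zeta\eta-A^2 .
\end{equation}
Here $e^{2\pi\I\rho}$ is a branch of $c(\zeta,\eta)^2/(a^2\zeta\eta)$. By \eqref{moving} and Proposition~\ref{real}, the relation \eqref{crit} holds with $N=2$, $h=c^2/(a\zeta\eta)^2$ and all $n_p=0$.

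\subsection{Polynomials on the bidisk}
A much larger family is obtained from the functions $f=as+bt$ and $g=a/s+b/t$, which satisfy $g=\bar f$ on $\T^2$. Every point $\zeta$ of the ring $|a-b|<|\zeta|<a+b$ has two preimages $q_\pm(\zeta)\in\T^2$ under $f$. We label them so that $f$ preserves the orientation at $q_+$ and reverses it at $q_-$.

\begin{proposition}
Let $\Phi(s,t)$ be any polynomial without zeros in the closed unit bidisk, and fix a branch of $\log\Phi$ there. Put
\[
\rho=\frac1{2\pi\I}\bigl(\log\Phi(q_+)-\log\Phi(q_-)\bigr)
\]
on the ring, and $\rho=0$ elsewhere. Then $\rho$ and $\re\rho$ have algebraic exponential transforms.
\end{proposition}

\begin{proof}
Changing variables, we have
\[
\log E_\rho=\frac1{(2\pi\I)^2}\int_{\T^2}\log\Phi\,\frac{df}{f-z}\wedge\frac{dg}{g-w}.
\]
For large $z,w$ and fixed $s\in\T$, the poles in $|t|<1$ are $t=0$ and $t=t(s)=bs/(ws-a)$. The residue at the first is $-\log\Phi(s,0)\,a\,ds/(as-z)$, whose integral over $\T$ is zero. Hence
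\[
\log E_\rho=\frac1{2\pi\I}\int_\T\log\Phi(s,t(s))\;d\log\bigl(as+b\,t(s)-z\bigr).
\]
By Lemma~\ref{disk}, $E_\rho$ is a product of local symbols of two rational functions of $s$, whose coefficients are polynomials in $z$ and $w$. It is therefore algebraic. Finally, $E_{\re\rho}(z,w)^2=E_\rho(z,w)\overline{E_\rho(\bar w,\bar z)}$.
\end{proof}

Adding a small rational multiple of $\re\rho$ to half the characteristic function of a large disk, we obtain densities with values in $[0,1]$. Thus these examples occur as principal functions of hyponormal operators.

\subsection{Densities with a square root edge}
We finish with an application of the necessity part of Theorem~\ref{th:main}. It shows that the shape of the support in \eqref{ringex} is no accident.

\begin{theorem}\label{th:ring}
Let $P(\zeta,\eta)$ be a polynomial which is real on $\Pi$ and satisfies $dP\ne0$ on the complex curve $P=0$. Let $\Omega$ be a bounded component of $\{P>0\}\subset\Pi$, and let $R\not\equiv0$ be a rational function which is real on $\Pi$. Put
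\[
\rho=\frac1\pi\arctan\bigl(R\sqrt P\bigr)\ \text{ in }\Omega,\qquad\rho=0\ \text{ outside }\Omega .
\]
If $E_\rho$ is algebraic, then $\Omega$ is doubly connected and $P=0$ is a bicircular quartic. The latter means that $P$ has degree two in each of $\zeta$ and $\eta$, and contains the monomial $\zeta^2\eta^2$.
\end{theorem}

\begin{proof}
The surface $Y=\{(\zeta,\eta,\xi):\xi^2=P\}$ is smooth. We have $\rho=\ell_u$ in $\Omega$, where
\[
u=\frac{1+\I R\xi}{1-\I R\xi},\qquad \xi=\sqrt P .
\]
Take a carrier for which $D\supset\{P=0\}$ and $\LL$ is spanned by $1,\ell_\zeta,\ell_\eta,\ell_u$. A change of sign of $\xi$ replaces $u$ by $1/u$. So $\VV$ is the direct sum of a constant system and a system $\VV^-$ of rank one, spanned by $\ell_u$, which has the monodromy of $\sqrt P$.

Let $D_Y$ be the preimage of $D$ in $Y$. We map chains with coefficients in $\VV^-$ to ordinary chains in $Y$ modulo $D_Y$ by $\sigma\otimes\ell_u\mapsto\sigma'-\sigma''$. Here $\sigma'$ is the lift of $\sigma$ determined by the branch of $\xi$ used in $u$, and $\sigma''$ is the other lift. The cycle of $\rho$ is mapped to the smooth closed surface
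\[
\Xi=\{(\zeta,\bar\zeta,\xi)\in Y:\zeta\in\overline\Omega\},
\]
which is the oriented double of $\Omega$. Projecting \eqref{crit} to $\VV^-$, we get
\begin{equation}\label{TT}
N[\Xi]=m\,[T'-T'']
\end{equation}
for some $m\in\Q$. If $m\ne0$, then $\sqrt P$ is single valued near $(\infty,\infty)$, since $h$ is, and $T',T''$ are the two lifts of $T$. If $m=0$, the right-hand side is to be read as zero. The affine curve $D_Y$ has $H_2(D_Y)=0$, so \eqref{TT} holds in $H_2(Y;\Q)$.

The form $d\zeta\wedge d\eta/\xi$ is holomorphic on $Y$. Its integral over $\Xi$ is $-4\I\int_\Omega P^{-1/2}dxdy\ne0$. Hence $m\ne0$ and
\begin{equation}\label{period}
\int_T\frac{d\zeta\wedge d\eta}{\sqrt P}\ne0 .
\end{equation}
The root $\sqrt P$ changes sign around each branch of the curve $P=0$, so the closure of this curve does not pass through $(\infty,\infty)$. Thus, near this point, $P$ is $(\zeta\eta)^n$ times a nonvanishing holomorphic function, where $n\ge1$ is the degree of $P$ in each variable. The number $n$ is even because $\sqrt P$ is single valued, and \eqref{period} gives $n/2\le1$. So $n=2$.

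Finally, $T$ does not meet $\Pi$, so \eqref{TT} gives $\Xi\cdot\Xi=0$. The surface $\Xi$ is totally real in $Y$, and multiplication by $\I$ identifies its tangent bundle with its normal bundle, reversing the orientation. Hence $\Xi\cdot\Xi=-\chi(\Xi)=-2\chi(\Omega)$. It follows that $\chi(\Omega)=0$, that is, $\Omega$ is doubly connected.
\end{proof}

For instance, no density $\frac1\pi\arctan(R\sqrt{1-|\zeta|^2})$ on the unit disk, with $R\not\equiv0$ real and rational, has an algebraic transform. By \eqref{ringex}, the remaining case in Theorem~\ref{th:ring} does occur.

\end{document}
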